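# A short proof that s ≤ 2 for vertex-primitive digraphs of exceptional groups of rank at most six

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *digraph* is a finite set with an irreflexive antisymmetric relation $\to$. An *$s$-arc* is a sequence $v_0\to v_1\to\dots\to v_s$, and a digraph is *$(H,s)$-arc-transitive* if the group $H$ of automorphisms is transitive on its $s$-arcs.

Giudici and Xia [GX] asked whether $s$ is bounded for vertex-primitive digraphs other than directed cycles, and reduced the question to almost simple groups. We give a new proof of the following theorem of Yin and Chen [YC].

**Theorem.** *Let $\Gamma$ be a connected $H$-vertex-primitive $(H,s)$-arc-transitive digraph, where $H$ is almost simple with socle*
$$L\in\{{}^3D_4(q),\ G_2(q),\ {}^2F_4(q),\ F_4(q),\ E_6(q),\ {}^2E_6(q),\ G_2(2)',\ {}^2F_4(2)'\}.$$
*Then $s\le 2$.*

**Previous work.** The only earlier proof I know is that of [YC], which treats the non-parabolic maximal subgroups one family of groups at a time. It uses the classification of factorisations of almost simple groups, and the determination of the smallest vertex-primitive 2-arc-transitive digraph [YFX]. It also uses Magma for parabolic suborbits, factorisations and modules of Weyl groups, and several small stabilisers. The sequel [CY] treats $E_7(q)$ and $E_8(q)$, with a different but still computational argument for parabolic subgroups. Both papers also obtain restrictions on the case $s=2$, which we do not pursue.

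**What is new.** The proof below treats all the families together. It needs no machine computation, no classification of factorisations and no earlier theorem on digraphs. There are three main arguments.

1. Parabolic stabilisers, including those that are not maximal in $L$, are excluded by multiplying two Bruhat cells (§4).
2. A fusion lemma, Lemma 1(e), shows that the stabiliser in $L$ has no nontrivial abelian normal Sylow subgroup. This removes almost all torus normalisers at once (§5).
3. Stabilisers with a component are handled together by a divisibility argument (§6).

A few local subgroups of bounded order remain (§7).

Besides textbook material and Atlas data, we use two results, both stated in §3: the lists of maximal subgroups, and a theorem of Liebeck, Praeger and Saxl on prime divisors of subgroups. The proof in [YC] also relies on these sources. They depend on the classification of finite simple groups, and the lists were obtained partly by computer.

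**Notation.** Write $q=p^f$ with $p$ prime, taking $q=2$ for the two derived groups. Then $|H:L|$ divides $3f$ for ${}^3D_4(q)$, $6f$ for $E_6^\epsilon(q)$, and $2f$ otherwise. Here $E_6^-={}^2E_6$, $SL^-=SU$ and $e=(3,q-\epsilon)$. We write $n_r$ for the $r$-part of $n$, and $\pi(X)$ for the set of primes dividing $|X|$.

## 2. Set-up

**We assume throughout that $s\ge3$, and seek a contradiction.** Every arc extends, so $H$ is transitive on $j$-arcs for $j\le 3$.

Let $d$ be the valency and fix a vertex $v$. Since $L$ is vertex-transitive, there is $g\in L$ with $v\to v^g$. Put
$$M=H_v,\qquad A=M^{g^{-1}}\cap M,\qquad B=M\cap M^g=A^g,\qquad C=A^{g^{-1}}\cap A .$$
Thus $A$ and $B$ are arc stabilisers, and $C$ is a 2-arc stabiliser. Write $X_L=X\cap L$ for $X\le H$. Reversing all arcs interchanges $A$ with $B$ and $g$ with $g^{-1}$, so $A$ and $B$ play symmetric roles.

Parts (a)–(d) of the next lemma are known; see [GX, GLX, YC].

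**Lemma 1.**

(a) $M=AB$ and $A=CC^g$, with $|M:A|=|A:C|=d$.

(b) $L$ is transitive on 2-arcs. Hence $M_L=A_LB_L$ and $|M_L:A_L|=d$.

(c) $d^3$ divides $|M|$, and $d^2$ divides $|M_L|$.

(d) If $1\ne N\trianglelefteq M$, then $N_H(N)=M$, and $N^g$ is not a normal subgroup of $M$.

(e) If $D\trianglelefteq A$ and $D^g=D^x$ for some $x\in M$, then $D=1$.

*Proof.* (a) Both $A$ and $C$ are transitive on the out-neighbours of $v$. The stabilisers of $v^g$ in $M$ and $A$ are $B$ and $C^g$.

(b) Since $g\in L$, part (a) shows that $M$, $A$ and $C$ have the same image in $H/L$. So $H=ML=CL$.

(c) $M$ is transitive on the $d^3$ three-arcs starting at $v$, and $M_L$ is transitive on the $d^2$ two-arcs starting at $v$.

(d) $M$ is maximal and core-free, so $N_H(N)=M$. If also $N^g\trianglelefteq M$, then $M^g=M$. So $M$ is normal in $\langle M,g\rangle=H$, which is false.

(e) Write $x=ab$ with $a\in A$ and $b\in B$. Then $D^g=D^b$. As $D^g\trianglelefteq B$, we get $D=D^{gb^{-1}}=D^g$. So $D$ is normal in $\langle A,B,g\rangle=H$, and $D=1$. ∎

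We use (c) constantly, together with the following remark. If $N_1\le N_2$ are normal in $M$, then the images of $A\cap N_2$ and $B\cap N_2$ in $N_2/N_1$ have index dividing $d$. Recall also that no group is the product of two conjugate proper subgroups.

## 3. The two quoted results

### 3.1 Maximal subgroups

The core-free maximal subgroups $M$ of $H$ are determined in [At, Co, K1, K2, Ma, Wi, Cr]. The paper [Cr] incorporates [LSS, CLSS] and corrects [Ma]. We sort them into four classes.

**(P) Parabolic subgroups.** Either $M_L$ is a parabolic subgroup of $L$, with $G_2(2)'$ regarded as $U_3(3)$, or $L$ is $G_2(2)'$ or ${}^2F_4(2)'$ and $M$ is the intersection of $H$ with a maximal parabolic subgroup of $G_2(2)$ or ${}^2F_4(2)$.

**(T) Torus normalisers.** Here $M_L=N_L(\mathbf T)=T.W$, where $\mathbf T$ is a maximal torus of the adjoint algebraic group $\mathbf G\ge L$, and $T=L\cap\mathbf T\trianglelefteq M$.

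| $L$ | $T.W$ |
|---|---|
| $G_2(q)$, $p=3$, $q\ge9$ | $(q\pm1)^2.W(G_2)$; $(q^2\pm q+1).6$ |
| ${}^3D_4(q)$ | $(q^2\pm q+1)^2.SL_2(3)$; $(q^4-q^2+1).4$ |
| ${}^2F_4(2)'$ | $5^2.4\mathrm{Alt}_4$; $13.6$ |
| ${}^2F_4(q)$, $q\ge8$ | $(q+1)^2.GL_2(3)$; $(q\pm\sqrt{2q}+1)^2.[96]$; $(q^2+q+1\pm\sqrt{2q}(q+1)).12$ |
| $F_4(q)$, $p=2$ | $(q\pm1)^4.W(F_4)$ with $q\pm1\ge5$; $(q^2\pm q+1)^2.[72]$ with $q^2\pm q+1>3$; $(q^2+1)^2.[96]$; $(q^4-q^2+1).12$ |
| $E_6^\epsilon(q)$ | $((q-\epsilon)^6/e).W(E_6)$ with $q-\epsilon\ge3$; $((q^2+\epsilon q+1)^3/e).[648]$ with $q^2+\epsilon q+1>3$ |

**(C) Subgroups with a component.** Here the last term $M^{(\infty)}$ of the derived series is the product of the components of $M$. There are two subclasses.

**(C1)** $M_L$ is almost simple, and its socle $S$ is one of the following:

- $L_2(q')$ with $q'\ne9$, $L_3^\pm(q')$, or an exceptional group of Lie type, possibly ${}^2F_4(2)'$;
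- $PSp_8(q)$ or $P\Omega_8^+(q)$;
- $Sp_4(q)'$ in ${}^2F_4(q)'$, or $Sp_4(q^2)$ in $F_4(q)$, with $q$ even;
- $L_4(3)$, $\Omega_7(3)$, $J_1$, $J_2$, $J_3$ or $Fi_{22}$;
- $M_{12}$, in which case $H=E_6(5)$ and $M=S$.

The index $|M_L:S|$ divides $6$, except for $M_L=\mathrm{Alt}_6.2^2$. If $3$ divides this index, then $9$ divides $|S|$.

**(C2)** $M_L$ has one of the following types, with insoluble first factor. The type gives the order of $M_L$, after division by $e$ in the last row. Its insoluble factors give the components, up to centres and passage to derived groups.

| $L$ | Types |
|---|---|
| $G_2(q)$ | $SL_3^\pm(q).2$; $SL_2(q)^2$ |
| ${}^3D_4(q)$ | $SL_3^\pm(q)\cdot(q^2\pm q+1).2$; $SL_2(q^3)\cdot SL_2(q)$ |
| ${}^2F_4(q)$ | $SU_3(q).2$; $Sz(q)\wr2$ |
| $F_4(q)$ | $Spin_9(q)$; $Spin_8^+(q).\mathrm{Sym}_3$; $SL_3^\pm(q)^2.2$; $Sp_6(q)\cdot SL_2(q)$ and $G_2(q)\cdot SL_2(q)$ for odd $q$; $Sp_4(q)\wr2$ for even $q$ |
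| $E_6^\epsilon(q)$ | $Spin_{10}^\epsilon(q)\cdot(q-\epsilon)$; $Spin_8^+(q)\cdot(q-\epsilon)^2.\mathrm{Sym}_3$; ${}^3D_4(q)\cdot(q^2+\epsilon q+1).3$; $SL_6^\epsilon(q)\cdot SL_2(q)$; $G_2(q)\cdot SL_3^\epsilon(q)$; $SL_3(q^2)\cdot SL_3^{-\epsilon}(q).2$; $SL_3^\epsilon(q)\wr\mathrm{Sym}_3$ |

**(R) The remaining local subgroups.**

**(R1)** $M_L=Q.SL_3(r)$ with $Q$ an $r$-group, where $(L,Q)$ is $(G_2(p),2^3)$, $(F_4(p),3^3)$ or $(E_6^\epsilon(p),3^{3+3})$, and $p$ is odd. The group $SL_3(r)$ is irreducible on $Z(Q)$. In the last case $Z(Q)=\Phi(Q)$, and $SL_3(3)$ is also irreducible on $Q/Z(Q)$.

**(R2)** $L=G_2(3)$ and $M_L=(SL_2(3)\circ SL_2(3)).2$.

**(R3)** $M$ has a normal subgroup $N=K_1\circ\dots\circ K_k$ with $k\le3$. The factors $K_i\cong SU_3(2)=3^{1+2}{:}Q_8$ share their centre and are permuted by $M$, and $|M|$ divides $6^{3k+2}$. Here $k=1$ for ${}^3D_4(2)$ and ${}^2F_4(2)'$, $k=2$ for $F_4(2)$, and $k=3$ for ${}^2E_6(2)$.

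Classes (R2) and (R3) are the types in the second table whose first factor is soluble.

### 3.2 Subgroups containing every prime

Liebeck, Praeger and Saxl [LPS, Corollary 5] list the pairs $(S,Y)$ with $S$ nonabelian simple, $Y$ maximal in $S$, and $\pi(Y)=\pi(S)$. The list is reproduced in [BC, Theorem 2.2]. For the simple groups arising in class (C), the pairs are:

- $\Omega_9(q)$, including $Sp_8(q)$ for even $q$, with $Y$ of type $O_8^-(q)$;
- $P\Omega_8^+(q)$ with $Y\cong\Omega_7(q)$, and $\Omega_8^+(2)$ with $Y\cong2^6{:}\mathrm{Alt}_8$ or $\mathrm{Alt}_9$;
- $Sp_4(2^j)$ with $j\ge2$ and $Y\cong SL_2(4^j).2$;
- $(\mathrm{Alt}_6,\mathrm{Alt}_5)$, $(L_6(2),2^5{:}L_5(2))$, $(U_6(2),M_{22})$, $(G_2(3),L_2(13))$ and $({}^2F_4(2)',L_2(25))$;
- $(U_3(3),L_2(7))$, $(U_3(5),\mathrm{Alt}_7)$, $(M_{12},M_{11})$ and $(M_{12},L_2(11))$.

## 4. Parabolic subgroups

**Proposition 2.** *$M$ is not in class (P).*

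*Proof.* Suppose first that $M_L$ is parabolic in $L$. We use the basic properties of BN-pairs [Ca, Chapter 2].

Let $(W,\Sigma)$ be the Coxeter system of $L$, with length function $\ell$. Write $M_L=P_J$ with $J\subsetneq\Sigma$, and let $[x]=P_\emptyset xP_\emptyset$ be the Bruhat cell of $x\in W$. By arc-transitivity,
$$\Delta:=\{y\in L: v\to v^y\}=P_JwP_J,$$
where $w\ne1$ is the unique shortest element of $W_JwW_J$. Since $L$ is transitive on 2-arcs, the product $\Delta\Delta$ is a single $(P_J,P_J)$-double coset.

Let $F=N_M(P_\emptyset)$, so that $M=P_JF$ by the Frattini argument. The group $F$ permutes the cells, inducing automorphisms of $(W,\Sigma)$ that preserve $J$. It preserves $\Delta$, so it fixes $w$. It is transitive on $\Sigma\setminus J$, since an invariant set $I$ with $J\subsetneq I\subsetneq\Sigma$ would give $M<P_IM<H$.

The sets $\{\sigma\in\Sigma:\ell(\sigma w)<\ell(w)\}$ and $\{\sigma\in\Sigma:\ell(w\sigma)<\ell(w)\}$ are nonempty, $F$-invariant and disjoint from $J$. So both equal $\Sigma\setminus J$. Choose $\sigma\in\Sigma\setminus J$. Since $[\sigma][\sigma]=[1]\cup[\sigma]$,
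$$\Delta\Delta\supseteq[w][w]=[w\sigma][\sigma][\sigma][\sigma w]\supseteq[w^2]\cup[w\sigma w].$$
Hence $w^2$ and $w\sigma w$ lie in the same $(W_J,W_J)$-double coset.

In the reflection representation of $W$, let $\lambda$ be a vector with stabiliser $W_J$, and let $\alpha$ be a unit root for $\sigma$. The function $x\mapsto(\lambda,x\lambda)$ is constant on double cosets. Therefore
$$0=(\lambda,w^2\lambda)-(\lambda,w\sigma w\lambda)=2\,(w\lambda,\alpha)\,(w^{-1}\lambda,\alpha).$$
So $\sigma$ fixes $w\lambda$ or $w^{-1}\lambda$. That is, $\sigma w\in wW_J$ or $w\sigma\in W_Jw$. Both contradict the minimality of $w$.

In the other cases of (P), $H$ has index at most $2$ in $G_2(2)$ or ${}^2F_4(2)$, acting on the points or lines of its generalised polygon. The nontrivial subdegrees of the larger group are
$$6,24,32;\qquad 10,80,640,1024;\qquad\text{or}\qquad 12,96,768,2048.$$
Correspondingly, $|M|$ divides $2^6\cdot3$, $2^{12}\cdot5$ or $2^{12}\cdot3$. The valency $d$ is one of these subdegrees or half of one, so $d^3\nmid|M|$. ∎

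## 5. Torus normalisers

**Lemma 3.** *$M_L$ has no nontrivial abelian normal Sylow subgroup.*

*Proof.* Let $R$ be one. Then $N_L(R)=M_L$ by Lemma 1(d), so $R$ is a Sylow subgroup of $L$. The subgroup $D=R\cap A$ is normal in $A$, and it is nontrivial because $d^2$ divides $|M_L|$. Also $D^g\le M_L$, so $D^g\le R$.

By Burnside's fusion theorem, subgroups of the abelian Sylow subgroup $R$ that are conjugate in $L$ are conjugate in $N_L(R)$. So $D$ and $D^g$ are conjugate in $M$, contrary to Lemma 1(e). ∎

**Proposition 4.** *$M$ is not in class (T).*

*Proof.* By Lemma 3, $\pi(T)\subseteq\pi(W)$. So $T$ is a $\{2,3\}$-group unless $W=W(E_6)$.

The numbers $q^2\pm q+1$ are odd and not divisible by $9$. The number $q^4-q^2+1$ is prime to $6$, as is $q^2+1$ for even $q$. Each number in the table involving $\sqrt{2q}$ divides one of these two. Finally, $8$ and $9$ are the only consecutive powers of $2$ and $3$ that both exceed $3$. This leaves
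$$3^2.SL_2(3),\quad 9^2.GL_2(3),\quad 8^2.W(G_2),\quad 9^4.W(F_4),\quad ((q-\epsilon)^6/e).W(E_6).$$
Let $\bar A$ and $\bar B$ be the images of $A_L$ and $B_L$ in $W$, so that $W=\bar A\bar B$.

*The first two cases.* Here $L$ is ${}^3D_4(2)$ or ${}^2F_4(8)$, and $|M|_2\le16$, so $d_2\le2$. Thus $\bar A$ contains an element of order $4$ of $Q_8\trianglelefteq W$. Its square inverts $T$, so the only subgroups of $T$ that it normalises are $1$, $\Phi(T)$ and $T$. It normalises no subgroup of order $3$ in $W$, so $O_3(\bar A)=1$.

Hence $O_3(A_L)=A\cap T$ is normal in $M$. It is nontrivial, as $|T|^2\nmid|M_L|$. The same holds for $O_3(B_L)=O_3(A_L)^g$, contrary to Lemma 1(d).

*The last three cases.* Here $W$ is the full Weyl group, so $N_{\mathbf G}(\mathbf T)=\mathbf TM_L$. We repeat Burnside's argument in $\mathbf G$.

Let $D=T\cap T^{g^{-1}}\trianglelefteq A$. The maximal tori $\mathbf T$ and $\mathbf T^{g^{-1}}$ of $C_{\mathbf G}(D)$ are conjugate in that group. So $cg\in\mathbf TM_L$ for some $c\in C_{\mathbf G}(D)$, and $D^g=D^{cg}$ is $M$-conjugate to $D$. By Lemma 1(e), $T\cap T^g=1$. Since $(A\cap T)^g=B\cap T^g\trianglelefteq B_L$, it follows that
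$$A\cap T\ \text{ is isomorphic to a normal subgroup of }\ \bar B.\tag{1}$$
In particular, $|T|$ divides $d|W|$.

For $8^2.W(G_2)$ this gives $2^4\mid d$, whereas $|M|_2\le2^{10}$. For $9^4.W(F_4)$ it gives $3^6\mid d$, whereas $|M_L|_3=3^{10}$. So $W=W(E_6)$, of order $2^7\cdot3^4\cdot5$.

As $d^2$ divides $|T||W|$, we find that $|T|$ divides $|W|^3$. But $|T|_5$ is a sixth power, so $5\nmid|T|$. Hence $5\nmid d$, and $5$ divides both $|\bar A|$ and $|\bar B|$.

A subgroup of $W$ of order divisible by $5$ either contains $W'=U_4(2)$ or lies in a conjugate of $2^4{:}\mathrm{Sym}_5$ or $\mathrm{Sym}_6\times2$ [At]. If neither $\bar A$ nor $\bar B$ contains $W'$, then $|W|_3=81$ forces both into conjugates of $\mathrm{Sym}_6\times2$. This is impossible, as $W=\bar A\bar B$.

So by symmetry $\bar B\ge W'$, and $\bar B$ has no nontrivial abelian normal subgroup. By (1), $A\cap T=1$. Thus $|T|$ divides $d$, and so $|T|=(q-\epsilon)^6/e$ divides $|W|$. This is false for $q-\epsilon\ge3$. ∎

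## 6. Subgroups with a component

**Proposition 5.** *$M$ is not in class (C).*

*Proof.* Choose a component $K$ of $M$ with $S=K/Z(K)$ as large as possible. In (C2) it comes from the first factor. Let $k$ be the number of $M$-conjugates of $K$. If $k=1$, all components are normal in $M$. Otherwise $k\in\{2,3\}$, and the conjugates of $K$ generate $M^{(\infty)}$.

We shall find a proper subgroup of $S$ to which §3.2 applies. Results of [LPS] are used in a related way, for individual stabilisers, in [GLX, YC].

Field automorphisms are controlled by the following fact:
$$\text{if a prime } r \text{ divides } q^i-1, \text{ then } (q^i-1)_r>f_r.\tag{2}$$
Indeed, write $q^i=y^{f_r}$. Then $y\equiv1\pmod r$ by Fermat's theorem, so $q^i\equiv1\pmod{rf_r}$. Together with $q>f$, this shows that in (C2)
$$|H:L|_r\le f_r<|S|_r\quad\text{for all } r\in\pi(S) \text{ with } r\ge5.\tag{3}$$
Such primes $r$ exist by Burnside's $p^aq^b$ theorem.

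**Step 1.** *We have $d_r<|S|_r^k$ for every $r\in\pi(S)$, with one possible exception $r_0$ in case (C2) with $k=1$. Here $r_0=2$ if the first factor is of type $SL_2$, and $r_0=3$ otherwise.*

Suppose that (C1) holds or $k>1$, and write $|M_L|=c|S|^k$. In (C1), $c$ is described in §3.1. For $k>1$ we have $c\in\{2,4,6,8,18,54\}$, and the last two values occur only when $9$ divides $|S|$. In every case $c_r<|S|_r^k$, so $d_r^2\le|M_L|_r<|S|_r^{2k}$.

Now suppose that (C2) holds with $k=1$. It suffices to show that $|M|_r<|S|_r^3$ for $r\ne r_0$.

- Let $r\ge5$. The table gives $|M_L|_r\le|S|_r^2$, and (3) applies.
- Let $r=3$, with first factor $SL_2(q)$ or $SL_2(q^3)$. Again $|M_L|_3\le|S|_3^2$. Also $|H:L|_3<|S|_3$, by the argument for (3) applied to $q=p^f$ or $q^3=p^{3f}$ respectively.
- Let $r=2$, with any other first factor. The table gives $|M_L|_2\le2|S|_2^2$, and $|H:L|_2\le2f_2$. Moreover $|S|_2\ge8f_2$, since $|S|_2$ is at least $(q^2-1)_2$ for odd $q$ and at least $q^3$ for even $q$.

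**Step 2.** *There is a proper subgroup $X<S$ such that $\pi(X)=\pi(S)$ and $|S:X|^k$ divides $d$.*

Suppose that $k>1$, and put $N=M^{(\infty)}$. As $k$ is prime and $M=AB$, we may assume that $A$ permutes the components transitively. The image of $A\cap N$ in $N/Z(N)=S^k$ then has isomorphic projections to the $k$ factors. Let $X$ be one of them. Then $|S:X|^k$ divides $d$, so $\pi(X)=\pi(S)$ by Step 1.

If $X=S$, then by Scott's lemma [Sc] the image is a product of full diagonal subgroups, one for each part of a partition of the factors. This partition is $A$-invariant, so the image is $S^k$ or a single diagonal. In the first case $N\le A$, so $N^g\le M^{(\infty)}=N$, contrary to Lemma 1(d). In the second case $|S|^{3(k-1)}$ divides $|M|$, whereas (3) gives $|M|_r<|S|_r^{k+1}$ for $r\ge5$ in $\pi(S)$. So $X<S$.

Now suppose that $k=1$. Let $\bar M=\bar A\bar B$ be the image of $M_L=A_LB_L$ in $\operatorname{Aut}(S)$. Put $X_A=\bar A\cap S$ and $X_B=\bar B\cap S$. Their indices in $S$ divide $d$.

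We claim that both are proper. Suppose that $X_A=S$. The image of $A\cap K$ in $S$ is then normal, and it is nontrivial by Step 1. So $K\le A$.

Thus $K^g$ is normal in $B$ and lies in $M^{(\infty)}$. It induces a nontrivial group of inner automorphisms on some component $K^*$ of $M$. By the choice of $S$, it induces all of them, and $K^*/Z(K^*)\cong S$. The argument just given shows that $K^*\le B$. Quasisimple normal subgroups of $B$ that do not commute are equal. So $K^g=K^*\trianglelefteq M$, contrary to Lemma 1(d). By symmetry, the claim follows.

By Step 1, every prime in $\pi(S)$ other than $r_0$ divides both $|X_A|$ and $|X_B|$. When $r_0$ is defined, put $b=|\bar M:S|_{r_0}$. If $r_0=2$, then $\bar M$ lies in $PGL_2(q)$ or $PGL_2(q^3)$, so $b\le2$. If $r_0=3$, then $b\le3$, with equality only when $9$ divides $|S|$. So $b<|S|_{r_0}$ in both cases.

If $r_0$ divided neither $|X_A|$ nor $|X_B|$, then $\bar M=\bar A\bar B$ would give $b|S|_{r_0}\le b^2$, which is false. So one of $X_A$ and $X_B$ serves as $X$.

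**Step 3.** *The pairs of §3.2 do not occur.*

By Step 2, $X$ lies in a subgroup $Y$ listed in §3.2. In each row below, $a$ is a power of $r$ dividing $|S:Y|$, so $a^k$ divides $d$.

| $S$ | $r$ | $a$ | $r$-part of the order of $M_L$ |
|---|---|---|---|
| $\Omega_9(q)$, $P\Omega_8^+(q)$ | an odd prime dividing $q^2+1$ | $(q^2+1)_r$ | $a^2$ |
| $Sp_4(q)'$, $Sp_4(q^2)$, $q$ even | $3$ | $(q^2-1)_3$ | $a^{2k}$ |
| $L_6(2)$ | $7$ | $7$ | $a^2$ |
| $U_6(2)$ | $2$ | $2^8$ | $a^2$ |
| $G_2(3)$ | $3$ | $3^5$ | at most $3^9$ |
| ${}^2F_4(2)'$ | $3$ | $3^2$ | $3^3$ |

In the first four rows $|H:L|_r<a$, by (2) in the first two. So $a^{3k}\nmid|M|$. In the last two rows $a^2\nmid|M_L|$. Each row contradicts Lemma 1(c). Three cases remain.

*$S=\mathrm{Alt}_6$, from $SL_2(9)^2$ in $G_2(9)$.* If $k=2$, then $6^2\mid d$. If $k=1$, apply Step 2 to both components. The image of $A\cap M^{(\infty)}$ in $S^2$ then lies in a product of two proper subgroups, each of order divisible by $5$. Each has index divisible by $3$. So $9\mid d$ in either case, whereas $|M|_3=3^4$.

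*$S=U_3(t)$ with $t\in\{3,5\}$.* A proper subgroup of order divisible by $7$ lies in $L_2(7)$ or $\mathrm{Alt}_7$ respectively [At], so its order is not divisible by $t^2$. If $k>1$, then $t^{2k}\mid d$, whereas $|M_L|_t\le t^{3k+1}$. If $k=1$, the observation applies to both $X_A$ and $X_B$. As $t\nmid|\operatorname{Out}(S)|$, we get $t^3=|\bar M|_t\le|\bar A|_t|\bar B|_t\le t^2$, which is false.

*$M=S=M_{12}$.* Since $d^3$ divides $|M|$, we have $d\mid12$. So $d=12$ and $A\cong M_{11}$. The subgroups of index $12$ in $M_{11}$ are all conjugate [At]. This contradicts $A=CC^g$. ∎

## 7. The remaining local subgroups

**Proposition 6.** *$M$ is not in class (R).*

*Proof.* In each case we find $1\ne Z\trianglelefteq M$ with $Z^g=Z$, contrary to Lemma 1(d).

**(R1).** Put $Z=Z(Q)$. If $r=2$, then $|M|$ divides $2^7\cdot3\cdot7$, so $d\mid4$. If $r=3$, then $|M|$ divides $2^5\cdot3^{10}\cdot13$, so $d\mid54$. No proper subgroup of $SL_3(r)$ has index dividing the respective number [At]. Hence $A_LQ=M_L$ and $O_r(A_L)=A\cap Q$.

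This subgroup is nontrivial, since $|Q|^3\nmid|M|$. By irreducibility it is $Z$ or $Q$. Thus $Z(O_r(A_L))=Z$. The same holds for $B_L$, so $Z^g=Z$.

**(R2).** Let $N=O^2(M)=SL_2(3)\circ SL_2(3)$, and put $Z=Z(N)=N''$. As $|M|$ divides $2^7\cdot3^2$, we have $d\mid4$. So $A$ contains a Sylow 3-subgroup of $N$, and $A\cap O_2(N)\not\le Z$.

Under that Sylow subgroup, $O_2(N)/Z$ is the sum of two non-isomorphic irreducible modules, one from each factor. Hence $A$ contains one of the factors $SL_2(3)$, and $O^2(A)''=Z$. The same holds for $B$, so $Z^g=Z$.

**(R3).** Here $d\mid6^k$ and $|M:N|_2\le4$. Put $Q=O_3(N)$, $Q_i=O_3(K_i)$, $Z=Q'$ and $V_i=Q_i/Z$. The group $N/Q$ is a direct product of $k$ quaternion groups. It acts on $V=Q/Z=\bigoplus V_i$, with the $i$th factor acting fixed-point-freely on $V_i$ and trivially on the other summands.

Let $U$ be the image of $A\cap Q$ in $V$, and let $P$ be the image of $A\cap N$ in $N/Q$. Then $U$ is $P$-invariant, $\dim V/U\le k$, and $|P|\ge4^k$.

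Suppose that $U$ contains no $V_i$. An element $x\in P$ with nontrivial $i$th coordinate has $[V_i,x]=V_i$, so $P$ acts faithfully on $V/U$. But the Sylow 2-subgroups of $GL_k(3)$ have orders $2$, $16$, $32$ for $k=1,2,3$, and the second has exponent $8$, whereas $P$ has exponent at most $4$. This is a contradiction.

So some $V_i\le U$. Since $Z=\Phi(Q_i)$, we get $Q_i\le A$. By symmetry $Z\le B$. Thus $Y=Z^{g^{-1}}$ is a normal subgroup of $A$ of order $3$.

The 3-group $Q_i$ centralises $Y$. So $Y$ normalises $K_i$, and $[K_i,Y]\le C_{K_i}(Q_i)=Z$. For $y\in Y$, the map $x\mapsto[x,y]$ is therefore a homomorphism $K_i\to Z$. It is trivial, as $|K_i:K_i'|=4$. Hence $K_i\le M\cap N_H(Y)=A$ by Lemma 1(d), and $K_i^g\le M$.

As $|M:N|_2\le4$, the normal subgroup $K_i^g\cap N$ of $K_i^g$ has even order. Every normal subgroup of even order in $SU_3(2)$ contains its Sylow 3-subgroup. So $Q_i^g\le N$, whence $Q_i^g\le Q$ and $Z^g=(Q_i^g)'=Z$. ∎

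Propositions 2, 4, 5 and 6 exclude every subgroup in §3.1. So the assumption $s\ge3$ is false, and the Theorem is proved. ∎
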